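# Lyapunov spectrum of the fully disordered Kuramoto model at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase oscillators with quenched random couplings are chaotic, but the only analytical information on their Lyapunov exponents concerns the mean. Using the dynamical cavity method, we obtain the whole Lyapunov spectrum in closed form, to leading order in the coupling constant $J$ and for every degree of reciprocity. Chaos is extensive however small $J$ is. For fully asymmetric couplings, a fraction $eE_1(1)/2\approx0.298$ of the exponents is positive, and their sum is one quarter of the phase-space contraction rate. For standard normal frequencies the largest exponent is $\sqrt{\pi/2}\,J^2[1-1.09\,J^{4/3}+O(J^2)]$. Both terms are independent of the reciprocity, which explains a universality previously observed in simulations.

> A population of oscillators with random attractive and repulsive interactions does not synchronize when the interactions are weak. Yet its motion is not regular, because each oscillator feels the others as a noise and small perturbations grow. The Lyapunov spectrum tells how fast they grow and in how many directions. For a large deterministic system it must usually be computed numerically. Here we calculate it for the simplest disordered oscillator population. Weakly coupled oscillators exchange perturbations only with partners of nearly the same frequency, and the problem at one frequency can be solved with Bessel functions.

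## I. Introduction

Daido [1] gave the Kuramoto model Gaussian random couplings in search of an oscillator glass. Stiller and Radons [2] allowed the couplings to be nonreciprocal and found chaos in most of parameter space. Correlation and response functions of this Daido–Stiller–Radons (DSR) model have since been obtained by self-consistent methods [3–6].

León and Pazó [7] studied its Lyapunov exponents. At weak coupling they derived the mean exponent, which depends strongly on the reciprocity $\eta$. Their simulations indicated that the largest exponent grows as $cJ^2$, with a constant $c$ of order one that does not depend on $\eta$. They left the mechanism as an open problem. The value of $c$ and the rest of the spectrum also remained unknown.

More recently, Clark [8] and Wang and Dai [9] derived single-site equations for the full Lyapunov spectrum of random neural networks with independent couplings. In the chaotic phase they solved these equations numerically. The DSR model has two further ingredients: opposite couplings are correlated, and the diagonal of the Jacobian fluctuates and is built from the couplings themselves.

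In this paper we extend the single-site equations to the DSR model and solve them analytically at weak coupling. The results are derivations within the cavity method, under assumptions listed in Sec. III B. They are not mathematical theorems about the finite system, and we report no simulations.

Section II defines the model, and Sec. III collects what we need from earlier work. The results are in Sec. IV and the conclusions in Sec. V. Four appendices contain the calculations.

## II. Model

The $N$ phases obey

$$\dot\theta_j=\omega_j+\frac{J}{\sqrt N}\sum_{k=1}^N K_{jk}\sin(\theta_k-\theta_j).\tag{1}$$

The off-diagonal couplings are standard normal variables, independent except that $\langle K_{jk}K_{kj}\rangle=\eta\in[-1,1]$. The frequencies are drawn from a density $g(\omega)$ that is even, positive, smooth, rapidly decaying and largest at zero. We write $\hat g(u)=\int g(\omega)e^{i\omega u}d\omega$. The reference case is the standard normal density.

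An infinitesimal perturbation evolves as $\dot x=A(t)x$, where

$$A_{jk}=\frac{J}{\sqrt N}K_{jk}\cos(\theta_k-\theta_j)\quad(j\ne k),\qquad A_{jj}=-h_j=-\sum_{k\ne j}A_{jk}.\tag{2}$$

Our object is the counting function $F(s)$, the fraction of Lyapunov exponents larger than $s$ in the limit $N\to\infty$.

## III. Background

### A. Phenomenology

At small $J$ the oscillators are not entrained, and their frequencies shift by $O(J^2)$. For standard normal frequencies the mean Lyapunov exponent is [7]

$$\mathcal S=-(1+\eta)\frac{\sqrt\pi}{4}J^2+O(J^4).\tag{3}$$

The flow preserves volume at $\eta=-1$. In finite volume-preserving networks, Pikovsky [10] found numerically that the spectrum is nearly symmetric about zero.

### B. Methodologies

For $N\to\infty$ a typical oscillator, and the corresponding $h$ in Eq. (2), obey [3,4,7]

$$\dot\theta=\omega+J\,\mathrm{Im}(\xi e^{-i\theta})-\eta J^2\!\int_0^\infty\! R(u)\sin[\theta(t)-\theta(t-u)]\,du,\tag{4}$$

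$$h=J\,\mathrm{Re}(\xi e^{-i\theta})+\eta J^2\!\int_0^\infty\! R(u)\cos[\theta(t)-\theta(t-u)]\,du.\tag{5}$$

Here $\xi$ is a circular complex Gaussian noise with the same autocorrelation as $e^{i\theta}$, and $R$ is the response function. Up to $O(J^2)$ corrections, $\langle\xi(t+u)\xi^*(t)\rangle=\hat g(u)$ and $R(u)=\hat g(u)/2$. Brackets average over noise and frequency, and $\langle\cdot\rangle_\omega$ is the average at fixed frequency.

To count exponents we use Clark's identity [8], written in continuous time. On the whole time axis define

$$L=\partial_t+s-A(t),\qquad \mathcal B=\begin{pmatrix}\epsilon&L\\-L^{T}&\epsilon\end{pmatrix},\qquad \mathcal G=\mathcal B^{-1},\tag{6}$$

with $\epsilon>0$. Suppose $s$ is not an exponent. As $\epsilon\to0$, the block $\mathcal G^{21}(t+0,t)$ tends to the projector onto the Oseledets directions with exponents below $s$. This kernel jumps by the identity at equal times. Throughout, an equal-time value means the mean of the two one-sided limits. Then

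$$F(s)=\frac12-\lim_{\epsilon\to0}\frac1N\,\mathrm{tr}\,\mathcal G^{21}(t,t).\tag{7}$$

We make two assumptions.

1. The population is self-averaging and is described by the stationary incoherent solution of Eqs. (4) and (5), as in Refs. [3,4,7].
2. The limit $N\to\infty$ may be taken first, before long times and before $\epsilon\to0$, as in Refs. [8,9]. For the spectrum, we also take $J\to0$ at fixed $\epsilon/J^2$ and remove the regulator last.

The calculation of the largest exponent uses no regulator, so it provides a check on this last step.

## IV. Weak coupling

### A. Lyapunov spectrum

At weak coupling the phase of an oscillator of frequency $\omega$ diffuses with coefficient

$$D(\omega)=\frac\pi2\,g(\omega)J^2.\tag{8}$$

We write $D_0=D(0)$. Appendices A and B show that, on the time scale $J^{-2}$, the cavity equations split into independent problems, one for each frequency. Each is a Dirac equation with a white-noise mass, and its only rate is $D(\omega)$.

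The solution, found in Appendix C, involves a function with no parameters. With $\mathsf K_\nu$ the modified Bessel function of the second kind, let

$$\Gamma(\nu,z)=-z\,\partial_z\ln\mathsf K_\nu(z),\qquad \Phi(\nu)=\max_{z\ge0}\,[\Gamma(\nu,z)-z^2],\qquad n(\nu)=\frac{1+\Phi'(\nu)}2.\tag{9}$$

For $|\nu|\ge3/2$ the maximum is at $z=0$ and $\Phi=|\nu|$. For $|\nu|<3/2$ it is at the unique positive root of

$$\mathsf K_{\nu-1}(z)\,\mathsf K_{\nu+1}(z)=3\,\mathsf K_\nu(z)^2.\tag{10}$$

The function $n$ increases continuously from $0$ at $\nu=-3/2$ to $1$ at $\nu=3/2$. It satisfies $n(-\nu)=1-n(\nu)$ and $n'\le1$.

Our main result is that, for $J\to0$ at fixed $s/J^2$,

$$\boxed{\;F(s)=\int g(\omega)\,n(\nu_\omega)\,d\omega,\qquad s=-D(\omega)\,[\,1+2\nu_\omega+2\eta\,n(\nu_\omega)\,].\;}\tag{11}$$

The second equation has exactly one root $\nu_\omega$ for every $\eta\in[-1,1]$. Equivalently, draw $\omega$ from $g$ and, independently, $\nu$ from the distribution function $n$. The Lyapunov exponents are then distributed as

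$$\lambda=-D(\omega)\,[\,1+2\nu+2\eta\,n(\nu)\,].\tag{12}$$

They fill the interval

$$-(4+2\eta)D_0\le\lambda\le2D_0.\tag{13}$$

The number $n(\nu)$ is the rank of an exponent among those of the same frequency, running from $0$ at the top to $1$ at the bottom. Reciprocity therefore shifts each exponent in proportion to its rank. It changes the mean and the lower edge, but leaves the upper edge fixed. At $\eta=-1$ the bracket in Eq. (12) is the odd function $2\nu-\Phi'(\nu)$, in agreement with the symmetry seen in Ref. [10].

### B. Dissipation, entropy and dimension

In Eq. (12), $\nu$ has mean zero and $n(\nu)$ has mean $1/2$. Hence

$$\mathcal S=-(1+\eta)\bar D,\qquad \bar D=\int gD\,d\omega=\frac\pi2J^2\!\int g^2\,d\omega.\tag{14}$$

For standard normal frequencies $\bar D=\sqrt\pi J^2/4$, and we recover Eq. (3).

The fraction $n_0$ of positive exponents is $n(\nu_0)$, where

$$1+2\nu_0+2\eta\,n(\nu_0)=0.\tag{15}$$

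It depends on $\eta$, but on neither $J$ nor $g$.

Partial sums of exponents follow from an integration by parts. At one frequency, and in units of $D$,

$$P(\nu)=-\int_{-3/2}^{\nu}(1+2\nu'+2\eta n)\,dn=\nu+\Phi-(1+2\nu)n-\eta n^2.\tag{16}$$

Let $H$ be the sum of the positive exponents per oscillator. It equals the Kolmogorov–Sinai entropy density when Pesin's formula holds. We obtain

$$H=\bar D\max_\nu P(\nu)=\bar D\,[\,\nu_0+\Phi(\nu_0)+\eta n_0^2\,].\tag{17}$$

For $\eta=0$ these quantities are explicit, because $\nu_0=-1/2$. There $\mathsf K_\nu(z)\propto z^{-1/2}e^{-z}$, so $\Gamma=z+1/2$. The maximum in Eq. (9) is at $z=1/2$, and $\Phi=3/4$.

At the same order $\partial_\nu\ln\mathsf K_\nu=-e^{2z}E_1(2z)$, where $E_1$ is the exponential integral [11]. This gives $n=(1+\partial_\nu\Gamma)/2=ze^{2z}E_1(2z)$. With $\delta=eE_1(1)=0.5963\ldots$, the Euler–Gompertz constant,

$$n_0=\frac\delta2\approx0.298,\qquad H=\frac{\bar D}4=\frac{|\mathcal S|}4\qquad(\eta=0).\tag{18}$$

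For standard normal frequencies $H=\sqrt\pi J^2/16$.

For general $\eta$, we evaluate $P$ at $\nu=-1/2$ and use $0\le n'\le1$ in Eq. (15). This yields

$$H\ge\frac{1-\eta\delta^2}{4}\,\bar D>0.16\,\bar D,\qquad n_0\ge\frac\delta4.\tag{19}$$

Chaos is thus extensive at arbitrarily weak coupling, even for reciprocal interactions. Since $P$ is affine in $\eta$ with slope $-n^2$, the entropy is a decreasing convex function of $\eta$.

The Kaplan–Yorke dimension per oscillator is $F(s_*)$, where $s_*<0$ solves $\int gD\,P(\nu_\omega)\,d\omega=0$. The coupling constant cancels from the result. For $\eta>-1$ the dimension therefore tends, as $J\to0$, to a limit strictly between $n_0$ and $1$.

### C. Scaling of the largest Lyapunov exponent

The upper edge in Eq. (13) determines the constant of Ref. [7]:

$$\lambda_1\simeq\pi g(0)\,J^2.\tag{20}$$

For standard normal frequencies $c=\sqrt{\pi/2}\approx1.253$.

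Isolated exponents above the edge would not show up in $F$. In Appendix D we therefore compute the growth rate of a generic perturbation directly, and again obtain Eq. (20).

That calculation also shows why $\eta$ drops out. Reciprocity enters through the memory term of Eq. (4), which depends only on the difference between present and past phases. On linearization it damps $x(t)$ and feeds back $x(t-u)$ with the same weight. The two effects cancel because $x$ hardly changes during the memory time. The dissipation involves only the damping, so it does depend on $\eta$.

The same calculation gives the first correction. The fastest perturbation lives on oscillators with $|\omega|\lesssim J^{2/3}$, and for standard normal frequencies

$$\lambda_1=\sqrt{\frac\pi2}\,J^2\left[1-\frac{(25\pi)^{1/3}|a_1'|}{4}\,J^{4/3}+O(J^2)\right].\tag{21}$$

Here $a_1'=-1.0188\ldots$ is the first zero of $\mathrm{Ai}'$, so the coefficient of $J^{4/3}$ is about $1.09$. This term is also independent of $\eta$.

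The two terms give $\lambda_1/J^2\approx1.19$ at $J=0.1$ and $0.98$ at $J=0.3$. Such values are compatible with the line $\lambda=J^2$ that León and Pazó compare with their data. We have not attempted a quantitative comparison, which would require finite-size corrections.

## V. Conclusions

We have obtained the weak-coupling Lyapunov spectrum of the DSR model for every reciprocity, Eq. (11). The dissipation formula of Ref. [7] is its first moment, and the quadratic law observed there is its upper edge. The spectrum also gives the number of unstable directions, the entropy and the Kaplan–Yorke dimension. The largest exponent is independent of reciprocity through order $J^{10/3}$.

The cavity equations of Appendix A are not restricted to small $J$, so their numerical solution could follow the spectrum into the volcano phase. A mathematical justification of the two assumptions in Sec. III B remains open.

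## Appendix A: Dynamical-cavity calculation of the counting function

We add an oscillator, labeled $0$, to the population. Over a finite time window this changes every other phase by $O(N^{-1/2})$. Because $\|K\|/\sqrt N$ is bounded, the block of $A$ belonging to the other oscillators changes by $o(1)$ in norm.

This change can be neglected when that block of $\mathcal B$ is inverted. Indeed, $\mathcal B-\epsilon$ is antisymmetric, so $\|\mathcal G\|\le1/\epsilon$, and the kernel of $\mathcal G$ decays within a time of order $1/\epsilon$. The change cannot be neglected in $h_0$, where $N$ small contributions add up to the memory term of Eq. (5).

Let $\mathcal G^{(0)}$ be the inverse in the absence of oscillator $0$, and let $G=\mathcal G_{00}$. Block inversion gives

$$G^{-1}=\mathcal B_{00}-\sum_{k,l\ne0}\mathcal B_{0k}\,\mathcal G^{(0)}_{kl}\,\mathcal B_{l0},\qquad \mathcal B_{jk}=\begin{pmatrix}0&-A_{jk}\\A_{kj}&0\end{pmatrix}\quad(j\ne k).\tag{A1}$$

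Write $\cos(\theta_k-\theta_0)=\mathrm{Re}(e^{i\theta_0}e^{-i\theta_k})$ and take the factors containing $\theta_0$ out of the sums. What remains are quadratic forms in $K_{0k}$ and $K_{k0}$ whose coefficients are independent of these couplings. They equal their means up to $O(N^{-1/2})$.

Only $k=l$ contributes to the means, with weight $1$ in the diagonal blocks and weight $\eta$ in the off-diagonal ones. By self-averaging, the sum over $k$ becomes an average over the process (4). We obtain

$$G^{-1}=\begin{pmatrix}\epsilon+\Sigma^{22}&\partial_t+s+h-\eta\Sigma^{21}\\ \partial_t-s-h-\eta\Sigma^{12}&\epsilon+\Sigma^{11}\end{pmatrix},\tag{A2}$$

$$\Sigma^{ab}(t,t')=\frac{J^2}2\,\mathrm{Re}\left\{e^{i[\theta(t)-\theta(t')]}\left\langle e^{-i[\theta(t)-\theta(t')]}G^{ab}(t,t')\right\rangle\right\}.\tag{A3}$$

The product of the two cosines also contains a term in $\theta(t)+\theta(t')$. Its average vanishes because a common rotation of $\theta$ and $\xi$ leaves $G$ unchanged.

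Equations (4), (5), (A2) and (A3) are closed, and $F=\tfrac12-\lim_{\epsilon\to0}\langle G^{21}(t,t)\rangle$.

## Appendix B: Weak-coupling limit of the cavity equations

We take $s$ and $\epsilon$ of order $J^2$.

**Diagonal term.** Inserting the first-order solution of Eq. (4) into Eq. (5) gives, as in Ref. [7],

$$\langle h\rangle_\omega=(1+\eta)\frac{J^2}2\int_0^\infty\hat g(u)\cos\omega u\,du=(1+\eta)D.\tag{B1}$$

The real and imaginary parts of $J\xi e^{-i\theta}$ each have autocovariance $\tfrac12J^2\hat g(u)\cos\omega u$, whose integral over all $u$ is $2D$. Their cross-covariance is odd in $u$ and integrates to zero. On the time scale $J^{-2}$, the diffusion approximation [12] therefore replaces their fluctuations by independent white noises of intensity $2D$. In particular,

$$-h\;\to\;-(1+\eta)D+\sqrt{2D}\,w(t),\tag{B2}$$

where $w$ is a unit white noise, read in the Stratonovich sense.

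**Self-energy.** Apart from its jump at $t=t'$ and ripples of order $J$, the kernel $G$ varies only on the slow time scale. For an oscillator of frequency $\omega'$, the same is true of $\varphi=\theta(t)-\theta(t-u)-\omega'u$. The average in Eq. (A3) thus has the form

$$\int d\omega'\,g(\omega')\,e^{-i\omega'u}\,\Psi_{\omega'}(J^2u),\qquad \Psi_{\omega'}=\langle e^{-i\varphi}G^{ab}(t,t-u)\rangle_{\omega'}.$$

At fixed $\epsilon/J^2>0$ the function $\Psi$ is smooth in $\omega'$, as the solution in Appendix C confirms. The integral therefore decays rapidly for $|u|\gg1$, and $\Sigma$ has a range of order one.

Within that range we replace $\Psi$ by its real limits $\Psi(0^\pm)$, and the phase increment outside the average by $\omega u$. On slow functions, $\Sigma^{ab}$ then acts as multiplication by

$$\frac{J^2}2\int d\omega'g(\omega')\int_0^\infty\! du\,\cos[(\omega-\omega')u]\,[\Psi_{\omega'}(0^+)+\Psi_{\omega'}(0^-)]=2D(\omega)\,\langle G^{ab}(t,t)\rangle_\omega.\tag{B3}$$

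Only $\omega'=\omega$ survives, so different frequencies decouple.

**Reduced problem.** Define $n=\tfrac12-\langle G^{21}(t,t)\rangle_\omega$, and note that $G^{12}(t,t)=-G^{21}(t,t)$. In the time $\tau=2Dt$, and with $\hat\epsilon=\epsilon/2D$, Eq. (A2) becomes

$$G^{-1}=\begin{pmatrix}z_1&\partial_\tau-\nu-w\\ \partial_\tau+\nu+w&z_2\end{pmatrix},\tag{B4}$$

$$\nu=-\frac{s}{2D}-\frac12-\eta n,\qquad z_1=\hat\epsilon+\langle G^{22}\rangle_\omega,\qquad z_2=\hat\epsilon+\langle G^{11}\rangle_\omega,\tag{B5}$$

with the averages taken at equal times. The first relation in (B5) is the second equation in (11). It remains to find $n$ as a function of $\nu$.

## Appendix C: Solution of the reduced problem

No further approximation is made in this appendix. We drop the subscript $\omega$, and subscripts on $\Gamma$ denote derivatives. The stationary density (C2) and the function $\Gamma$ are classical in one-dimensional disordered systems [13–15]. Here their parameters must be fixed self-consistently.

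**Green function.** Take first $z_1=z_2=z$. The solutions of $G^{-1}\psi=0$ that decay as $\tau\to-\infty$ and as $\tau\to+\infty$ are proportional to $(1,-p)$ and $(q,1)$, respectively. The positive functions $p$ and $q$ obey

$$\dot p=2(\nu+w)p+z(1-p^2),\qquad -\dot q=2(\nu+w)q+z(1-q^2).$$

At equal times $G$ jumps by the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Matching the two solutions across this jump gives

$$G^{11}=\frac q{1+pq},\qquad G^{22}=\frac p{1+pq},\qquad G^{21}=\frac12-\frac{pq}{1+pq}.\tag{C1}$$

Since $p$ depends on the past of $w$ and $q$ on its future, they are independent. Each logarithm obeys $\dot y=2\nu-2z\sinh y+2w$, forward or backward in time. The stationary density is

$$\rho(y)=\frac{e^{\nu y-z\cosh y}}{2\mathsf K_\nu(z)}.\tag{C2}$$

In particular, $\Gamma=z\langle\cosh y\rangle$, and $G^{11}$ and $G^{22}$ have a common mean $m$.

Put $\ln p=\alpha+\beta$ and $\ln q=\alpha-\beta$. The joint density is proportional to $\exp(2\nu\alpha-2z\cosh\alpha\cosh\beta)$. Equation (C1) gives

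$$2n-1=\langle\tanh\alpha\rangle,\qquad 2m=\langle\cosh\beta/\cosh\alpha\rangle.$$

On the other hand, differentiating $\Gamma=z\langle\cosh y\rangle$ yields

$$\Gamma_\nu=z\,\mathrm{Cov}(y,\cosh y)=2z\langle\beta\sinh\alpha\sinh\beta\rangle,$$

$$\Gamma_z=\langle\cosh y\rangle-z\,\mathrm{Var}(\cosh y)=\langle\cosh\alpha\cosh\beta\rangle-2z\langle\sinh^2\!\alpha\,\sinh^2\!\beta\rangle.$$

Integration by parts in $\beta$ gives $2z\langle f\cosh\alpha\sinh\beta\rangle=\langle\partial_\beta f\rangle$. We apply this to $f=\beta\tanh\alpha$ and to $f=\sinh\alpha\tanh\alpha\sinh\beta$, and find

$$2n-1=\Gamma_\nu,\qquad 2m=\Gamma_z.\tag{C3}$$

It also follows that $\Gamma_{\nu\nu}=2\,\mathrm{Cov}(\alpha,\tanh\alpha)>0$.

**Self-consistency.** For general $z_1$ and $z_2$, set $z=\sqrt{z_1z_2}$. Multiplying (B4) on both sides by $\mathrm{diag}(\kappa,1/\kappa)$, with $\kappa^4=z_2/z_1$, reduces it to the previous case. Hence $\langle G^{22}\rangle=mz_1/z$ and $\langle G^{11}\rangle=mz_2/z$. Equation (B5) then forces $z_1=z_2=z$ and

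$$z\left(1-\frac{\Gamma_z}{2z}\right)=\hat\epsilon.\tag{C4}$$

With $\ell=\partial_\tau-\nu-w$, we have $\Gamma_z/2z=m/z=\langle(\ell\ell^T+z^2)^{-1}(\tau,\tau)\rangle$. This has a strictly negative derivative in $z$ and vanishes as $z\to\infty$. So Eq. (C4) has a unique positive root. The root is the nondegenerate maximizer of $\Gamma-(z-\hat\epsilon)^2$. Calling the maximum $\Phi_{\hat\epsilon}(\nu)$, we have $2n-1=\Phi_{\hat\epsilon}'$.

Bessel's equation gives $z\Gamma_z=\Gamma^2-\nu^2-z^2$, and the recurrence relations give $z\mathsf K_{\nu\pm1}=(\Gamma\pm\nu)\mathsf K_\nu$. Therefore

$$\frac{\Gamma_z}{2z}=\frac12\left(\frac{\mathsf K_{\nu-1}\mathsf K_{\nu+1}}{\mathsf K_\nu^2}-1\right).\tag{C5}$$

As $z\to0$ this tends to $1/[2(|\nu|-1)]$ if $|\nu|>1$, and diverges otherwise. The limit exceeds $1$ exactly when $|\nu|<3/2$.

Thus, as $\hat\epsilon\to0$, the root decreases to the solution of Eq. (10) for $|\nu|<3/2$, and to zero otherwise. The limit is continuous in $\nu$, so the convergence is locally uniform by Dini's theorem. Moreover, $\Gamma$ is convex in $\nu$ and tends to $|\nu|$ as $z\to0$. Hence $\Gamma_\nu\to\mathrm{sign}\,\nu$ locally uniformly for $\nu\ne0$. It follows that $n$ converges locally uniformly to the continuous function in Eq. (9). Its reflection symmetry follows from $\mathsf K_{-\nu}=\mathsf K_\nu$.

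**Uniqueness of $\nu_\omega$.** Write $\mathrm{Tr}X=\langle\mathrm{tr}X(\tau,\tau)\rangle$. Along a unit direction $(a,b)$ in the $(z,\nu)$ plane, the derivative of $G^{-1}$ is the orthogonal matrix $V=\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$. By Eq. (C3) the first derivative of $\Gamma$ is $\mathrm{Tr}\,GV$. The second derivative is then

$$-\mathrm{Tr}(GVGV)\le\mathrm{Tr}(GG^T)=\frac{\mathrm{Tr}\,G}{z}=\frac{\Gamma_z}z.\tag{C6}$$

We used the Cauchy–Schwarz inequality, stationarity, and the identity $G+G^T=2zGG^T$.

On the curve $z(\nu)$ of maximizers, $\Gamma_z/z=2(1-\hat\epsilon/z)\le2$. Differentiating the maximum twice along this curve gives

$$0<\Gamma_{\nu\nu}\le\Phi_{\hat\epsilon}''\le\frac{\Gamma_z}{z}\,(1+z'^2)-2z'^2\le2\left(1-\frac{\hat\epsilon}z\right).\tag{C7}$$

For $\hat\epsilon>0$ this means $0<n'<1$. Equation (B5) therefore has a unique root for all $|\eta|\le1$, and the root is smooth in $\omega$.

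For $\hat\epsilon=0$ it means $0<n'\le1$ on $(-3/2,3/2)$. There $n$ is analytic and rises by $1$ over a length $3$, so $n'=1$ can occur only at isolated points. Hence $\nu+\eta n(\nu)$ is still strictly increasing. The roots converge as $\hat\epsilon\to0$, and averaging over $\omega$ gives Eq. (11).

The bound (C7) and the linear shift with $\eta$ are analogues of known properties of elliptic random-matrix deformations [16].

As a check, we may delete the noise $w$ from Eq. (B4). Then $\Gamma=\sqrt{\nu^2+z^2}$ and $n=\tfrac12+\nu$ for $|\nu|\le\tfrac12$. The exponents become uniform on an interval of length $2D(1+\eta)$. This is the known spectrum of isotropic matrix Brownian motion [17,18].

## Appendix D: Dynamical-cavity calculation of the largest exponent

We follow the two-copy method of Sompolinsky, Crisanti and Sommers [19]. Let the initial perturbation have independent random signs. Averages odd in $x$ then vanish, so $R$ has no first-order variation. The variation $\chi$ of $\xi$ is a circular Gaussian noise independent of $\xi$. Linearizing Eq. (4) gives

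$$\dot x=-J\,\mathrm{Re}(\xi e^{-i\theta})\,x+\zeta-\eta J^2\!\int_0^\infty\! R(u)\cos[\theta(t)-\theta(t-u)]\,[x(t)-x(t-u)]\,du,\tag{D1}$$

where $\zeta=J\,\mathrm{Im}(\chi e^{-i\theta})$ and

$$\langle\chi(t)\chi^*(t')\rangle=Q(t,t')=\left\langle x(t)x(t')\,e^{i[\theta(t)-\theta(t')]}\right\rangle.\tag{D2}$$

The squared norm of the perturbation per oscillator is $Q(t,t)$.

**The memory term.** Replacing the cosine in Eq. (D1) by $\cos\omega u$ costs $O(J^4)x$, because both the phase fluctuation and $[x(t)-x(t-u)]/x$ are $O(J)$. After this replacement, the term is the time derivative of

$$-\eta J^2\int_0^\infty du\,R(u)\cos\omega u\int_{t-u}^t x(t')\,dt'.$$

This quantity is $O(J^2)x$ and can be absorbed into $x$. Reciprocity thus changes the growth rate only by a relative amount $O(J^2)$, and we drop the term.

**Closed equation.** We now have $x(t)=\int^tU(t,t_1)\zeta(t_1)\,dt_1$, where $U$ is the exponential of $-J\int\mathrm{Re}(\xi e^{-i\theta})$.

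Consider an interval of length $u$ with phase increment $\Delta\theta$. By Appendix B, $\ln U$ and $\Delta\theta$ are independent Gaussian variables. Their means are $-Du$ and $\omega u$, and both have variance $2Du$. Consequently

$$\langle U^2\rangle_\omega=e^{2Du},\qquad\langle Ue^{\pm i\Delta\theta}\rangle_\omega=e^{(\pm i\omega-D)u}.\tag{D3}$$

Disjoint intervals are independent. These statements hold up to relative $O(J^2)$ corrections in prefactors, rates and frequencies.

We seek a solution $Q(t,t-u)=e^{2\lambda t}f(u)$ for $u\ge0$. The function $f$ is real because $g$ is even. Given the path $\theta$, the covariance of $\zeta$ is $\tfrac12J^2Q\cos\Delta\theta$. Ordering the two times in $\langle x^2\rangle_\omega=e^{2\lambda t}d(\omega)$ and using Eq. (D3), we get

$$d(\omega)=\frac{J^2}{2(\lambda-D)}\int_0^\infty f(v)\,e^{-Dv}\cos\omega v\,dv.\tag{D4}$$

In Eq. (D2) we split $x(t)=U(t,t')x(t')+\int_{t'}^tU\zeta\,dt_1$, with $t'=t-u$. The second piece is smaller by a factor $O(J^2u)$, so we evaluate it with $U=1$ and uniform rotation. This gives

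$$f(u)=\int d\omega\,g(\omega)\,e^{i\omega u}\left[e^{-(2\lambda+D)u}d(\omega)+\frac{J^2}2\int_0^\infty\min(u,v)\,f(v)\cos\omega v\,dv\right],\tag{D5}$$

up to terms of relative order $J^2$ and $(J^2u)^2$.

**Leading order.** We drop the second term of Eq. (D5) and set the slow exponentials to one. With $f$ extended as an even function, its Fourier transform is then multiplied by $D(\omega)/[\lambda-D(\omega)]$. This factor equals one when $\lambda=2D(\omega)$. The largest such rate is $2D_0$, which is Eq. (20).

**Next order.** For standard normal frequencies, put $\lambda=2D_0(1-E)$ and use $D\simeq D_0(1-\omega^2/2)$. There are three corrections.

1. The multiplier becomes $1+2E-\omega^2$, which acts on $f$ as $1+2E+\partial_u^2$.
2. The frequency integral forces $v=u+O(1)$. The exponentials in Eqs. (D4) and (D5) therefore contribute $-(2\lambda+2D_0)uf\simeq-6D_0uf$.
3. In the second term of Eq. (D5), the frequency integral equals $\tfrac12[\hat g(u-v)+\hat g(u+v)]$. Since $\int\hat g=2\pi g(0)$, this term contributes $+D_0uf$.

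Adding them, we obtain

$$f''=(5D_0|u|-2E)\,f.\tag{D6}$$

The largest $\lambda$ corresponds to the even ground state,

$$f=\mathrm{Ai}\!\left[(5D_0)^{1/3}|u|+a_1'\right],\qquad E=\tfrac12|a_1'|\,(5D_0)^{2/3}.\tag{D7}$$

Hence $u\sim J^{-2/3}$ and $\omega\sim J^{2/3}$. The neglected terms are of relative order $J^2$, $\omega^4\sim J^{8/3}$ and $(J^2u)^2\sim J^{8/3}$, all small compared with $E\sim J^{4/3}$. Substituting $D_0=\sqrt{\pi/8}\,J^2$ gives Eq. (21).
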